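# RATIONAL PERIOD FUNCTIONS OF THE HECKE GROUPS

Claude

*Autonomous unpublished manuscript*

*ABSTRACT.* We determine explicitly all rational period functions of even weight for all Hecke triangle groups. In positive weight they are sums of principal parts of powers of quadratic forms, subject to one polynomial identity. We count the conditions imposed by this identity. We also show that a function with $n$ non-zero poles and weight greater than $(n+1)(n+2)$ is a linear combination of the classical examples.

## 0. Introduction: modular integrals and their period functions

Fix an integer $p\ge 3$ and put $\lambda=2\cos(\pi/p)$. The Hecke group $\Gamma_p\subset PSL(2,\mathbf R)$ is the free product of the cyclic groups generated by
$$\sigma z=-1/z,\qquad \tau z=\lambda-1/z,$$
of orders $2$ and $p$. For an integer $k$, write $(q|\gamma)(z)=\gamma'(z)^kq(\gamma z)$. If a function $F$ on the upper half-plane satisfies $F(z+\lambda)=F(z)$ and $F|\sigma=F+q$, then
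$$q+q|\sigma=0,\tag{0.1}$$
$$q+q|\tau+\dots+q|\tau^{p-1}=0.\tag{0.2}$$
A solution $q\in\mathbf C(z)$ of these equations is called a *rational period function* of weight $2k$.

The problem of finding all such functions goes back to M. Knopp ([Kn1], [Kn2]). For the modular group $\Gamma_3$, A. Ash described them cohomologically in [As]. Explicit descriptions were then given by Y. Choie and D. Zagier [ChZ] and by L. A. Parson [Pa].

For the other Hecke groups, the study began in [PaRo] and [MeRo]. T. Schmidt [Sch] extended Ash's abstract description to Fuchsian groups with cusps. Towards an explicit description, W. Ressler ([Re1], [Re2]) found a shape that every solution must have, with undetermined coefficients. He settled the case where $k$ is odd and each irreducible system of poles is symmetric, and constructed families of solutions in all positive even weights. The explicit classification in general was left open.

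Here we give this classification. For $k\ge1$, the solutions are exactly the functions
$$q(z)=\sum_{ac<0}m(Q)\,\mathrm{sgn}(a)\,[Q^{-k}]_{\alpha_Q}+\beta\,(1-z^{-2k})+\frac{\beta'}{z}\tag{0.3}$$
for which
$$(-1)^{k-1}\binom{2k-2}{k-1}\sum_{ac<0}m(Q)\,\mathrm{sgn}(a)\,Q(X)^{k-1}=\beta'\,(1-X^{2k-2}).\tag{0.4}$$
In these formulas, $Q=az^2+bz+c$ runs over the quadratic forms of discriminant $1$ attached to hyperbolic elements of $\Gamma_p$. The bracket denotes the principal part at $\alpha_Q=(1-b)/2a$. The function $m$ is $\Gamma_p$-invariant and supported on finitely many orbits, and $\beta,\beta'$ are constants.

Section 1 determines the possible principal parts, for any Fuchsian group of finite covolume with cusps, by viewing them as flows on a tree. Section 2 deduces the classification and also treats the weights $2k\le0$.

In section 3 we show that for $k\ge2$, (0.4) imposes exactly $2(\lfloor k/2\rfloor-\lceil k/p\rceil)$ independent conditions on $m$.

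In section 4 we solve (0.4) completely when the weight is large compared with the number of poles. We have not seen this last result elsewhere, even for the modular group.

## 1. Rational symbols and their principal parts

**1.1. Notation.** Let $\Gamma\subset PSL(2,\mathbf R)$ be a Fuchsian group of finite covolume. Let $C$ be its set of cusps, and assume $\infty\in C$.

We identify $q\in\mathbf C(z)$ with the differential $q(z)\,dz^k$. Thus $q$ is regular at $\infty$ iff $q=O(z^{-2k})$ there. The *principal part* $[q]_\alpha$ is the class of $q$ modulo germs regular at $\alpha$. For finite $\alpha$, we represent it by a polynomial in $(z-\alpha)^{-1}$ without constant term.

Let $\mathcal Q$ be the set of real polynomials $Q=az^2+bz+c$ with $b^2-4ac=1$ whose roots are the fixed points of a hyperbolic element of $\Gamma$. The group acts on $\mathcal Q$ by $(Q\circ\gamma)(z)=Q(\gamma z)/\gamma'(z)$. We call the orbits *classes*.

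Denote by $\alpha_Q$ the root at which $Q'=1$. The other root is $\alpha_{-Q}$, and $\alpha_{Q\circ\gamma}=\gamma^{-1}\alpha_Q$. Since $\Gamma$ is discrete, $Q\mapsto\alpha_Q$ is a bijection onto the set of hyperbolic fixed points, and none of these points is a cusp.

For $r,s\in C$ put
$$\varepsilon_Q(r,s)=\tfrac12\big(\mathrm{sgn}\,Q(s)-\mathrm{sgn}\,Q(r)\big),\qquad \mathrm{sgn}\,Q(\infty):=\mathrm{sgn}\,a .$$
This is the intersection number of the geodesic $(r,s)$ with the *axis* of $Q$, that is, the geodesic joining its roots. We have $\varepsilon_{Q\circ\gamma}(r,s)=\varepsilon_Q(\gamma r,\gamma s)$.

For fixed $r,s$, only finitely many $Q$ in a class have $\varepsilon_Q(r,s)\ne0$. Indeed, the axes in one class form a locally finite family which avoids sufficiently small horoballs at $r$ and $s$.

For each $s\in C$ choose $g_s\in PSL(2,\mathbf R)$ with $g_ss=\infty$, in such a way that $g_{\gamma s}\gamma g_s^{-1}$ is a translation for all $\gamma\in\Gamma$. The choice is free on one cusp of each orbit. Put
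$$L_s=1/g_s',\qquad e_s=1|g_s=L_s^{-k},\qquad e_s'=z^{1-2k}|g_s.$$
Here $L_s$ is a quadratic form with a double zero at $s$. For $\Gamma_p$ we take $g_\infty=1$ and $g_0=\sigma$, so that
$$L_\infty=1,\quad L_0=z^2,\quad e_0=z^{-2k},\quad e_0'=-z^{-1}.\tag{1.1}$$

**1.2. Definition.** *A rational symbol of weight $2k$ is a map $\Phi:C\times C\to\mathbf C(z)$ such that, for all $r,s,t\in C$ and $\gamma\in\Gamma$,*
$$\Phi(r,s)+\Phi(s,t)=\Phi(r,t),\tag{1.2}$$
$$\Phi(\gamma r,\gamma s)|\gamma=\Phi(r,s).\tag{1.3}$$

**1.3. Lemma.** *For $\Gamma=\Gamma_p$, the map $\Phi\mapsto\Phi(0,\infty)$ is a bijection from rational symbols to rational period functions.*

**Proof.** The points $\tau^j0$ are the vertices of an ideal $p$-gon $\Pi$, and $\tau 0=\infty$. The translates of $\Pi$ tile the upper half-plane. The dual graph of this tiling is a tree, and $\Gamma_p$ acts simply transitively on the oriented edges.

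If $\Phi$ is a symbol, then $q=\Phi(0,\infty)$ satisfies (0.1) because $\sigma$ reverses the edge $(0,\infty)$. It satisfies (0.2) because $\Phi$ sums to zero around $\Pi$.

Conversely, given $q$, we must put $\Phi(\gamma0,\gamma\infty)=q|\gamma^{-1}$. By (0.1) and (0.2), this function of oriented edges is antisymmetric and sums to zero around every tile. Its sum along a path of edges therefore depends only on the endpoints. This defines $\Phi$. $\square$

**1.3.1. Remark.** For $p=3$, this is the usual continued fraction argument for modular symbols. The same argument recovers a Dedekind symbol from its reciprocity function in [Fu] and [Ma]. Rational symbols of weight two for the modular group are used in [DV].

**1.4. Lemma.** *Let $\gamma\in\Gamma$ have infinite order and fix $\alpha$. The $\gamma$-invariant principal parts at $\alpha$ have the following basis:*

*(i) if $\alpha=\alpha_Q$: the element $[Q^{-k}]_\alpha$ for $k\ge1$, and the empty set for $k\le0$;*

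*(ii) if $\alpha\in C$: the elements $[e_\alpha]_\alpha,[e'_\alpha]_\alpha$ for $k\ge1$, and $[e_\alpha']_\alpha$ alone for $k\le0$.*

**Proof.** (i) Put $w=(z-\alpha_Q)/(z-\alpha_{-Q})$, so that $dw/w=dz/Q$. Then $\gamma$ multiplies $w$ by a positive number $\mu\ne1$. The principal parts have the basis $w^j(dw/w)^k$, $j<k$, with eigenvalues $\mu^j$. Only $j=0$ gives an invariant.

(ii) In the coordinate $u=g_\alpha z$, the map $\gamma$ is $u\mapsto u+h$ with $h\ne0$. The principal parts have the basis $u^jdu^k$, $j\ge1-2k$. The difference $(u+h)^j-u^j$ starts with $jhu^{j-1}$. Hence the largest exponent occurring in a non-zero invariant is $0$ or $1-2k$. Both of these monomials are invariant principal parts whenever they lie in the range, and the assertion follows. $\square$

**1.5. Proposition.** *Let $\Phi$ be a rational symbol of weight $2k\ge2$. There are unique $\Gamma$-invariant functions $m:\mathcal Q\to\mathbf C$ and $\beta,\beta':C\to\mathbf C$ such that, for all $r,s\in C$,*
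$$[\Phi(r,s)]_\alpha=\begin{cases}m(Q)\,\varepsilon_Q(r,s)\,[Q^{-k}]_\alpha&\text{if }\alpha=\alpha_Q,\\[2pt](\delta_{\alpha s}-\delta_{\alpha r})\,[\beta(\alpha)e_\alpha+\beta'(\alpha)e'_\alpha]_\alpha&\text{if }\alpha\in C,\\[2pt]0&\text{otherwise.}\end{cases}\tag{1.4}$$
*The function $m$ is supported on finitely many classes. For $k\le0$, formula (1.4) holds with $m=0$ and $\beta=0$.*

**Proof.** Choose a torsion-free subgroup $\Gamma'\subset\Gamma$ of finite index, and lift an ideal triangulation of the corresponding surface to the upper half-plane. The set of vertices is $C$, and the dual graph is a tree $\mathcal T$ on which $\Gamma'$ acts freely. Let $x_1,\dots,x_l$ represent the $\Gamma'$-orbits of oriented edges.

Fix $\alpha\in\mathbf P^1(\mathbf C)$. For an oriented edge $x$ put $\omega(x)=[\Phi(x)]_\alpha$. Let $E$ be the set of edges where $\omega\ne0$, regarded as a subgraph of $\mathcal T$. It has two properties.

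(a) *$E$ is a finite union of orbits of the stabilizer $\Gamma'_\alpha$.* By (1.3), the edge $\gamma x_i$ lies in $E$ iff $\gamma^{-1}\alpha$ is one of the finitely many poles of $\Phi(x_i)$. This confines $\gamma$ to finitely many cosets $\Gamma'_\alpha\gamma_j$.

(b) *$E$ is a union of lines of $\mathcal T$,* where a line is a reduced path infinite in both directions. By (1.2), $\omega$ sums to zero around each triangle. So no triangle has exactly one side in $E$, and every reduced path in $E$ can be continued.

If $\Gamma'_\alpha$ is trivial, (a) and (b) show that $E$ is empty. This is the third case of (1.4).

Otherwise $\Gamma'_\alpha$ is generated by one element $\gamma$, which translates $\mathcal T$ along its unique invariant line $\Lambda$. By (a), $E$ stays within bounded distance of $\Lambda$. No line other than $\Lambda$ does so. Hence $E$ is empty or equal to $\Lambda$.

We now identify $\Lambda$. If $\alpha=\alpha_Q$, it consists of the edges crossed by the axis of $Q$, and we put $\varepsilon=\varepsilon_Q$. If $\alpha\in C$, it consists of the edges ending at $\alpha$, and we put $\varepsilon(r,s)=\delta_{\alpha s}-\delta_{\alpha r}$.

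In both cases $\varepsilon$ equals $\pm1$ on $\Lambda$, vanishes on the other edges, and sums to zero around each triangle. Therefore $\omega/\varepsilon$ has the same value on consecutive edges of $\Lambda$, and $\omega=\varepsilon\,\pi$ for a single principal part $\pi$. Since $\varepsilon$ is $\gamma$-invariant, (1.3) shows that $\pi$ is $\gamma$-invariant. Lemma 1.4 now gives (1.4) for edges, and (1.2) extends it to all pairs $(r,s)$.

The coefficients in (1.4) are clearly unique, so they are $\Gamma$-invariant by (1.3). Finally, if $m(Q)\neq0$, then a translate of $\alpha_Q$ is a pole of some $\Phi(x_i)$. This leaves finitely many classes. $\square$

## 2. The classification

The plan of first finding the principal parts and then the obstruction to realizing them is that of [As] and [Sch]. Here the obstruction can be written in closed form.

For $k\ge1$, let $V$ be the space of polynomials of degree at most $2k-2$. The group acts on it by $(P\circ\gamma)(z)=\gamma'(z)^{1-k}P(\gamma z)$. Put
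$$\kappa=(-1)^{k-1}\binom{2k-2}{k-1}.$$

**2.1. Lemma.** *Let $k\ge1$.*

*(i) A finite family of principal parts $(\pi_\alpha)$ belongs to a rational differential iff*
$$\sum_\alpha\mathrm{res}_\alpha\,\pi_\alpha(z)(z-X)^{2k-2}dz=0$$
*identically in $X$. The differential is then unique.*

*(ii) For $Q\in\mathcal Q$ and $s\in C$,*
$$\mathrm{res}_{\alpha_Q}\,Q(z)^{-k}(z-X)^{2k-2}dz=\kappa\,Q(X)^{k-1},$$
$$\mathrm{res}_s\,e_s(z)(z-X)^{2k-2}dz=0,\qquad \mathrm{res}_s\,e'_s(z)(z-X)^{2k-2}dz=-L_s(X)^{k-1}.$$

**Proof.** (i) The only candidate is the sum of the finite principal parts and of the polynomial part of $\pi_\infty$. It has the required principal part at $\infty$ iff its coefficients of $z^{-j-1}$, $0\le j\le2k-2$, agree with those of $\pi_\infty$. These are the equations $\sum_\alpha\mathrm{res}_\alpha\,\pi_\alpha z^jdz=0$.

(ii) Write $\alpha=\alpha_Q$, $\alpha'=\alpha_{-Q}$, and use the coordinate $w$ of Lemma 1.4. Then
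$$Q(z)=\frac{w}{a(1-w)^2},\qquad z-X=\frac{(\alpha-X)-(\alpha'-X)w}{1-w}.$$
The first differential becomes
$$a^{k-1}w^{-k}\big((\alpha-X)-(\alpha'-X)w\big)^{2k-2}dw.$$
Its residue at $w=0$ is $\kappa\,\big(a(\alpha-X)(\alpha'-X)\big)^{k-1}$, as required.

For the other two, put $u=g_sz$. We have $(z-X)^2=(u-g_sX)^2L_s(z)L_s(X)$ and $dz=L_s(z)\,du$. The differentials become
$$L_s(X)^{k-1}\,u^j\,(u-g_sX)^{2k-2}du,$$
with $j=0$ and $j=1-2k$ respectively. Their residues at $u=\infty$ are $0$ and $-L_s(X)^{k-1}$. $\square$

**2.2. Theorem.** *Let $k\ge1$. The map $\Phi\mapsto(m,\beta,\beta')$ is a bijection from the rational symbols of weight $2k$ onto the triples of $\Gamma$-invariant functions, with $m$ supported on finitely many classes, which satisfy*
$$\kappa\sum_{Q\in\mathcal Q}m(Q)\,\varepsilon_Q(r,s)\,Q^{k-1}=\beta'(s)L_s^{k-1}-\beta'(r)L_r^{k-1}\tag{2.1}$$
*for all $r,s\in C$.*

**Proof.** By Lemma 2.1, equation (2.1) says precisely that the principal parts (1.4) belong to a rational differential $\Phi(r,s)$, and this differential is unique. This gives necessity and injectivity.

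Conversely, take a triple satisfying (2.1) and define $\Phi(r,s)$ in this way. The two sides of (1.2) have the same principal parts everywhere, and so do the two sides of (1.3). By uniqueness, both relations hold. $\square$

**2.3. Theorem.** *Let $p\ge3$ and $k\ge1$. The rational period functions of weight $2k$ for $\Gamma_p$ are exactly the functions (0.3) whose coefficients satisfy (0.4). The coefficients $m,\beta,\beta'$ are determined by $q$.*

**Proof.** The group $\Gamma_p$ is transitive on $C$, so $\beta$ and $\beta'$ are constants.

Both sides of (2.1) are additive in $(r,s)$ and $\Gamma_p$-equivariant. Any two cusps are joined by a path of translates of $(0,\infty)$, so it suffices to impose (2.1) for this one pair. Now $\varepsilon_Q(0,\infty)$ equals $\mathrm{sgn}(a)$ if $ac<0$, and $0$ otherwise. In view of (1.1), equation (2.1) becomes (0.4).

By (1.4) and (1.1), the function $q=\Phi(0,\infty)$ has principal part $-\beta z^{-2k}+\beta'z^{-1}$ at $0$. Its polynomial part is $\beta$. Adding the principal parts at the points $\alpha_Q$ gives (0.3). Lemma 1.3 completes the proof. $\square$

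**2.3.1. Remarks.** a) For a class $\mathcal A$ put
$$Z_{\mathcal A}=\{\alpha_Q\mid Q\in\mathcal A,\ ac<0\},\qquad P_{\mathcal A}=\sum_{Q\in\mathcal A,\ ac<0}\mathrm{sgn}(a)\,Q^{k-1}.$$
The sets $Z_{\mathcal A}$ are the irreducible systems of poles. They are finite and pairwise disjoint, and they are non-empty because every axis crosses an edge of the tiling. The non-zero finite poles of $q$ form the union of the $Z_{\mathcal A}$ with $m(\mathcal A)\ne0$, and each has order exactly $k$. For $p=3$, the polynomials $P_{\mathcal A}$ occur in [KZ] and [ChZ].

b) The polynomials $P_{\mathcal A}$ and $1-X^{2k-2}$ are values at $(0,\infty)$ of additive equivariant maps $C\times C\to V$. As in Lemma 1.3, they therefore lie in the space of period polynomials
$$W=\Big\{P\in V\ \Big|\ P+P\circ\sigma=0,\ \ \sum_{j=0}^{p-1}P\circ\tau^j=0\Big\}.$$
For $k=1$ we have $W=0$. So in weight two, every function (0.3) is a rational period function.

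c) For the Hecke groups with $\lambda\ge2$ there is no relation (0.2). The solutions are then simply the functions $f-f|\sigma$, $f\in\mathbf C(z)$.

**2.4. Non-positive weights.** For completeness, we treat the easier case $k\le0$. Let $U$ be the space of polynomials of degree at most $-2k$, and put $N=1+\tau+\dots+\tau^{p-1}$. By Proposition 1.5, every rational period function has the form
$$q=\beta'q_0+P,\qquad q_0=z^{1-2k}+z^{-1},\quad P\in U.$$
We have $q_0|\sigma=-q_0$. The principal parts of $R=q_0|N$ cancel at each vertex of $\Pi$, so $R$ is a $\tau$-invariant element of $U$. The conditions on $q$ are therefore
$$P|\sigma=-P,\qquad P|N=-\beta'R.\tag{2.2}$$

For $k=0$, the identity $z^{-1}=\lambda-\tau z$ gives $R=p\lambda\neq0$. Then (2.2) forces $q=0$.

For $k<0$, the system (2.2) is solvable for every $\beta'$. Indeed, suppose a linear form $\ell$ on $U$ kills $P|N$ for all $P$ with $P|\sigma=-P$. Then $P\mapsto\ell(P|N)$ is invariant under both $\sigma$ and $\tau$. It vanishes, because $\Gamma_p$ is Zariski dense and $U$ is a non-trivial irreducible representation. Thus $\ell$ kills $U|N$, which contains $R$.

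So in negative weight the solutions are spanned by the period polynomials and one further function.

**2.5. Example.** Let $p\ge4$ and $2\le j\le p-2$. The element $\tau^j\sigma$ is hyperbolic, with fixed points $\pm t$, where
$$t=t_j=\left(\frac{\sin((j+1)\pi/p)}{\sin((j-1)\pi/p)}\right)^{1/2}.$$
It moves $\Pi$ to an adjacent tile, so one period of its axis crosses a single edge. Hence the class $\mathcal A_j$ of $Q=(t^{-1}z^2-t)/2$ contains just two forms with $ac<0$, namely $Q$ and $Q\circ\sigma$. Thus
$$Z_{\mathcal A_j}=\{t,-t^{-1}\},\qquad 2^{k-1}P_{\mathcal A_j}=(t^{-1}X^2-t)^{k-1}-(t^{-1}-tX^2)^{k-1}.$$
For $k=2$, Theorem 2.3 gives the rational period function
$$\frac1{(z-t)^2}-\frac1{(z+t^{-1})^2}-\frac{t^{-1}}{z-t}-\frac{t}{z+t^{-1}}+\frac{t+t^{-1}}{z}.$$
For $k=4$ we find
$$8P_{\mathcal A_j}=(t^3+t^{-3})(X^6-1)-3(t+t^{-1})(X^4-X^2).$$
So no function of weight $8$ has $Z_{\mathcal A_j}$ as its set of non-zero poles. For $p\ge6$, however, the values $m(\mathcal A_2)=(t_2+t_2^{-1})^{-1}$ and $m(\mathcal A_3)=-(t_3+t_3^{-1})^{-1}$ give a function of weight $8$ with four non-zero poles.

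## 3. The number of conditions

From now on $\Gamma=\Gamma_p$. In this section $k\ge2$, and we put
$$d=\lfloor k/2\rfloor-\lceil k/p\rceil .$$
This is the dimension of the space of cusp forms of weight $2k$, although we will not use that fact. The next statement is an algebraic counterpart of the spanning theorems for hyperbolic Poincaré series in [Ka] and [GM].

**3.1. Proposition.** *The polynomials $P_{\mathcal A}$ span $W$, and $\dim W=2d+1$.*

**Proof.** Let $\Gamma$ act on $V^*$ by $(\gamma\ell)(P)=\ell(P\circ\gamma)$. Suppose that $\ell\in V^*$ kills all $P_{\mathcal A}$. We must show that it kills $W$. Replacing $\ell$ by $(\ell-\sigma\ell)/2$ does not change its restriction to $W$, so we may assume $\sigma\ell=-\ell$.

*Step 1: a cocycle.* Attach the vector $\delta\ell$ to the oriented edge $(\delta0,\delta\infty)$, for $\delta\in\Gamma$. This assignment is equivariant and antisymmetric. For $\gamma\in\Gamma$, take a chain of adjacent tiles from $\Pi$ to $\gamma\Pi$. Orient each edge that it crosses so that it is crossed from left to right, and let $u(\gamma)$ be the sum of the attached vectors. The dual graph is a tree, so $u(\gamma)$ does not depend on the chain. We get
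$$u(\gamma\delta)=u(\gamma)+\gamma u(\delta),\qquad u(\tau)=0,\qquad u(\sigma)=\pm\ell.$$

*Step 2: its values on hyperbolic elements.* Let $Q\in\mathcal A$, and let $\gamma$ generate the stabilizer of $Q$. Choose a tile $\Pi'$ met by the axis of $Q$, and compute $u(\gamma)$ along a chain $\Pi\to\Pi'\to\gamma\Pi'\to\gamma\Pi$.

The first and last parts contribute a vector of the form $v-\gamma v$, which kills $Q^{k-1}$. The middle part crosses one period of the edges met by the axis, all with the same value of $\varepsilon_Q$.

Modulo powers of $\gamma$, the edges $(\delta0,\delta\infty)$ with $\varepsilon_Q=1$ correspond bijectively to the forms $Q\circ\delta\in\mathcal A$ with $a>0>c$. Let $S$ be the sum of the $(k-1)$-st powers of these forms. Then $P_{\mathcal A}=S-S\circ\sigma$, and
$$u(\gamma)(Q^{k-1})=\pm\ell(S)=\pm\tfrac12\ell(P_{\mathcal A})=0.\tag{3.1}$$
By the cocycle relation, the same holds for all powers of $\gamma$.

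*Step 3: $u$ is a coboundary.* Lift $\Gamma$ to its preimage in $SL(2,\mathbf R)$. Let $H$ be the Zariski closure of the group of pairs $(u(\gamma),\gamma)$ in $V^*\rtimes SL(2,\mathbf C)$. It projects onto $SL(2,\mathbf C)$. Since $V^*$ is irreducible, $H\cap V^*$ is either $0$ or $V^*$.

For a matrix $g=(g_{ij})$ put $F_g=g_{21}X^2+(g_{22}-g_{11})X-g_{12}$. The traces of the non-hyperbolic elements of $\Gamma$ form a finite set $\Theta$. By (3.1), the polynomial
$$(v,g)\longmapsto v(F_g^{k-1})\prod_{\theta\in\Theta}(\mathrm{tr}\,g-\theta)$$
vanishes on $H$. It does not vanish on the whole semidirect product. Hence $H\cap V^*=0$ and $H\cong SL(2,\mathbf C)$. By complete reducibility, the affine action of $H$ on $V^*$ has a fixed point $v$. This means that $u(\gamma)=v-\gamma v$ for all $\gamma$.

*Step 4: conclusion.* We now have $\tau v=v$ and $\pm\ell=v-\sigma v$. For $P\in W$, the first relation gives $p\,v(P)=v(\sum_jP\circ\tau^j)=0$. Then $(\sigma v)(P)=-v(P)=0$ as well, and $\ell(P)=0$.

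It remains to compute the dimension. The annihilator of $W$ is $(V^*)^\sigma+(V^*)^\tau$, and the sum is direct because $V^*$ has no $\Gamma$-invariants. An elliptic element of order $n$ has eigenvalues $\zeta^j$, $|j|\le k-1$, with $\zeta$ a primitive $n$-th root of unity. Therefore
$$\dim W=(2k-1)-\Big(2\Big\lfloor\frac{k-1}2\Big\rfloor+1\Big)-\Big(2\Big\lfloor\frac{k-1}p\Big\rfloor+1\Big)=2d+1.\qquad\square$$

**3.2. Theorem.** *Let $k\ge2$. Among the finitely supported functions on the set of classes, those which occur as $m$ in a rational period function form a subspace of codimension exactly $2d$. Each of them determines $q$ up to a multiple of $1-z^{-2k}$.*

**Proof.** By (0.4), the subspace in question is the kernel of the map
$$m\longmapsto\sum_{\mathcal A}m(\mathcal A)P_{\mathcal A}\ \in\ W/\mathbf C\,(1-X^{2k-2}).$$
By Proposition 3.1, this map is surjective and its target has dimension $2d$. Equation (0.4) determines $\beta'$ from $m$, while $\beta$ is arbitrary. $\square$

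In particular, in weights $2$, $4$ and $6$, every finite union of sets $Z_{\mathcal A}$ is the set of non-zero poles of a rational period function.

## 4. Functions of large weight

**4.1. Definition.** *A rational period function of weight $2k\ge4$ is called elementary if it is a linear combination of $1-z^{-2k}$ and of the functions*
$$E_{\mathcal A}=\sum_{Q\in\mathcal A,\ ac<0}\mathrm{sgn}(a)\,Q^{-k}.$$

These are the classical examples (cf. [ChZ], [Pa], [Re2]).

**4.1.1. Remarks.** a) The function $Q^{-k}$ is the sum of its principal parts at $\alpha_Q$ and $\alpha_{-Q}$. So $E_{\mathcal A}$ is the function (0.3) with $m=\mathbf 1_{\mathcal A}-(-1)^k\mathbf 1_{-\mathcal A}$ and $\beta=\beta'=0$. Put
$$m^+(Q)=m(Q)+(-1)^km(-Q).$$
Grouping $Q$ with $-Q$, we can rewrite (0.4) as
$$\kappa\sum_{a>0>c}m^+(Q)\,Q(X)^{k-1}=\beta'\,(1-X^{2k-2}).\tag{4.1}$$
It follows that each $E_{\mathcal A}$ is indeed a rational period function, and that $q$ is elementary iff $m^+=0$.

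b) In every weight $2k\ge4$, the elementary functions have infinite codimension. To see this, consider the words $(\sigma\tau)^j\sigma\tau^{-1}$, $j\ge2$. They are primitive and hyperbolic. Comparing cyclically reduced words shows that they and their inverses are pairwise non-conjugate. So there are infinitely many classes with $\mathcal A\ne-\mathcal A$, and the condition $m^+=0$ has infinite codimension. By Theorem 3.2, condition (0.4) has finite codimension.

When the number of poles is bounded, the situation is the opposite.

**4.2. Theorem.** *Let $q$ be a rational period function of weight $2k$ for any $\Gamma_p$, with $n$ distinct poles in $\mathbf C\setminus\{0\}$. If*
$$2k>(n+1)(n+2),$$
*then $q$ is elementary.*

**Proof.** We use the Wronskian argument familiar from Waring's problem for polynomials (cf. [NS]). Put $K=k-1\ge1$, and suppose that $m^+\ne0$.

Each form occurring in (4.1) with a non-zero coefficient has at least one root among the poles of $q$. Different such forms have different axes, hence no common root. So there are at most $n$ of them. There is at least one, because every class contains a form with $a>0>c$.

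Adjoin the forms $L_0=X^2$ and $L_\infty=1$. Then (4.1) is a non-trivial linear relation between the $K$-th powers of at most $n+2$ quadratic forms. Their zero sets in $\mathbf P^1(\mathbf C)$ are pairwise disjoint. After a fractional linear change of variable, we may assume that all these zeros are finite.

Choose a minimal linearly dependent family $f_1,\dots,f_M$ among these powers. No two of them are proportional, so $3\le M\le n+2$. Any $M-1$ of the $f_i$ form a basis of the same space. Up to a constant factor they therefore have the same Wronskian $\Delta$, which is not zero. Computing $\Delta$ in a basis with distinct degrees, we get
$$\deg\Delta\le(M-1)(2K-M+2).$$

A zero of $f_i$ of order $\mu$ is a zero of $\Delta$ of order at least $\mu-(M-2)$. Each $f_i$ has at most two distinct zeros, of total order $2K$. Hence
$$M\big(2K-2(M-2)\big)\le(M-1)(2K-M+2).$$
This simplifies to $2K\le(M-2)(M+1)$. Thus $2k\le n(n+3)+2=(n+1)(n+2)$, contrary to the hypothesis. $\square$

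**4.3. Corollary.** *Let $\mathfrak A$ be a finite set of classes, let $Z=\bigcup_{\mathcal A\in\mathfrak A}Z_{\mathcal A}$, and let $n=|Z|$. Denote by $h_1$ the number of $\mathcal A\in\mathfrak A$ with $\mathcal A=-\mathcal A$, and by $h_2$ the number of pairs $\{\mathcal A,-\mathcal A\}\subset\mathfrak A$ with $\mathcal A\ne-\mathcal A$. Assume $2k>(n+1)(n+2)$.*

*(i) The rational period functions of weight $2k$ whose non-zero poles lie in $Z$ form a space of dimension $1+h_1+h_2$ for odd $k$, and $1+h_2$ for even $k$.*

*(ii) One of them has a pole at every point of $Z$ iff $\mathfrak A=-\mathfrak A$ and, when $k$ is even, $h_1=0$.*

**Proof.** By Theorem 4.2 and Remark 4.1.1 a), these functions correspond to pairs $(m,\beta)$ with $m$ supported on $\mathfrak A$ and $m(-\mathcal A)=(-1)^{k+1}m(\mathcal A)$. Both assertions follow. $\square$
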